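\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Majorana neutrino mass and domain walls in general scale-invariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacua of a classically scale-invariant theory come in pairs $\pm\Phi_0$. We work out what this means for
neutrino mass, for arbitrary field content and to all loop orders. With the standard gauge group, Majorana masses
require the two vacua to be gauge inequivalent, so there is either a massless scalar or a domain wall. With a larger
connected gauge group they can be equivalent only if the number of new Weyl fermions is odd and at least three, and
two indices, one for colour and one for electric charge, are even. Up to sterile neutrinos, these conditions are also
sufficient for every vector-like spectrum with ordinary charges and some nonzero hypercharge. No gauge extension can
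therefore identify the vacua of the triplet-Higgs, triplet-fermion, Zee or Babu models unless fermions are added. We also
show that every renormalisable neutrino mass model with the standard gauge group and a unique stable vacuum has a
scale-invariant version with no massless scalar, in which QCD makes the walls unstable.
\end{abstract}

\maketitle

\section{Introduction}

A gauge theory with no mass parameters can still have a massive spectrum, because quantum corrections trade one of
its couplings for a scale~\cite{CW}. For several scalar fields the vacuum can be found by the method of
Gildener and Weinberg~\cite{GW}. If the electroweak scale arises in this way, then neutrino masses must also be generated
without the bare Majorana masses and cubic scalar couplings that most models use.

Foot, Kobakhidze, McDonald and Volkas showed that the seesaw, triplet-Higgs, Zee~\cite{Zee} and Babu~\cite{Babu}
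models, and a model with coloured scalars, can each be made scale invariant with one real singlet
$S$~\cite{FKMV}. Many other examples are known~\cite{MN,IOO,LSS,AMN,Suematsu}. The most general statement we know of is
due to Lindner, Schmidt and Smirnov~\cite{LSS}. They showed that Majorana masses need a singlet or triplet vacuum
expectation value (VEV), provided that no multiplet is larger than a triplet and that gauge boson and fermion loops are
left out.

All five models of Ref.~\cite{FKMV} have a spontaneously broken discrete symmetry, and hence domain
walls, which are cosmologically dangerous~\cite{ZKO}. It was expected there that electroweak instantons would help
the walls to decay, and the question was left open. The symmetry is a $Z_4$ which is present whenever all
operators have even dimension~\cite{Murphy}. Its anomalies have been studied in Refs.~\cite{GEM,Hsieh}, and it has
recently been gauged, as a discrete group, in a no-scale theory of gravity with three right-handed neutrinos~\cite{HPY}.

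In this paper we treat all weakly coupled scale-invariant theories together. We first remove both restrictions
from the result of Ref.~\cite{LSS}, and find that with the standard gauge group Majorana neutrinos imply
a massless scalar or a domain wall. The walls of Ref.~\cite{FKMV} turn out to be exactly stable.

Our main result concerns larger gauge groups, where one may hope that the two vacua are related by a gauge
transformation, as in the Lazarides-Shafi mechanism~\cite{LS}. We derive three parity conditions on the fermion spectrum
which are necessary for this, whatever the gauge group and the scalar sector may be. We prove a converse for
vector-like spectra. We also extend the five constructions of Ref.~\cite{FKMV} to a general neutrino mass model, in such a way
that the walls are destabilised by QCD through the mechanism of Ref.~\cite{PTWW}. Gravity is neglected throughout.

Section~\ref{sec2} describes the class of theories and their symmetry. The standard gauge group is treated in
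Section~\ref{sec3} and extended gauge groups in Section~\ref{sec4}. The models with unstable walls are built in
Section~\ref{sec5}, and Section~\ref{sec6} is a conclusion.

\section{The accidental symmetry of scale-invariant theories}
\label{sec2}

Let the gauge group $G$ be compact and connected, and let it contain
$G_{\rm SM}=SU(3)_c\otimes SU(2)_L\otimes U(1)_Y$, with $Q=T_3+Y/2$. We collect the scalars in a real vector $\Phi$ and
write all fermions as left-handed Weyl fields $\psi_a$, $a=1,\ldots,N$. The general renormalisable scale-invariant
Lagrangian is
\begin{equation}
{\cal L}={\cal L}_{\rm kin}-\frac12\left(y_{Aab}\Phi_A\psi_a\psi_b+H.c.\right)-V_0(\Phi),
\label{lag}
\end{equation}
where $V_0$ is a homogeneous quartic and ${\cal L}_{\rm kin}$ includes the gauge interactions and $\theta$ terms.
We impose the usual anomaly conditions
\begin{equation}
{\rm Tr}\,X={\rm Tr}\,X^3=0
\label{anom}
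\end{equation}
for every generator $X$ of $G$, the trace being over the $\psi_a$. Applying the second condition to linear combinations
gives ${\rm Tr}(XKK')=0$ for any three commuting generators.

We recall the result of Ref.~\cite{GW}. Suppose that at a renormalisation point $\Lambda$ the potential $V_0$ is
non-negative and vanishes along a ray $\Phi=rn$, $|n|=1$. The one-loop potential along the ray is then
\begin{equation}
\delta V=\frac{\bar M^4}{64\pi^2}\,\frac{r^4}{\langle r\rangle^4}
\left(\log\frac{r^2}{\langle r\rangle^2}-\frac12\right),\qquad
\bar M^4=3\,{\rm Tr}M_V^4+{\rm Tr}M_S^4-2\,{\rm Tr}(M_F^\dagger M_F)^2 ,
\label{gw}
\end{equation}
where $M_{V,S,F}$ are the tree-level vector, scalar and Weyl fermion mass matrices at $r=\langle r\rangle$. The couplings
fix $\langle r\rangle/\Lambda$, so any value of $\langle r\rangle$ can be obtained by choosing $\Lambda$. If
$\bar M^4>0$, and the Hessian of $V_0$ vanishes only along the ray and the gauge directions, then at weak coupling there is
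a minimum with no massless physical scalar. The radial mode $h$ is the pseudo-Goldstone boson (PGB) of scale invariance,
with
\begin{equation}
m_h^2=\frac{\bar M^4}{8\pi^2\langle r\rangle^2}.
\label{mh}
\end{equation}
We use this approximation to construct models and to compute the couplings of $h$. The symmetry arguments do not depend on it.

Let $\Phi_0$ be the VEV and $M$ the fermion mass matrix, both with radiative corrections included. We assume that:
\begin{enumerate}
\item[(a)] a Higgs doublet $\phi\sim(1,2,+1)$ has a VEV, and the unbroken generators of $G$ are those of
$SU(3)_c\otimes U(1)_Q$;
\item[(b)] all fermions are massive, except possibly the lightest neutrino;
\item[(c)] the known particles have their observed masses and charged-current couplings, and no new particle is exactly
degenerate with one of them.
\end{enumerate}
By Majorana neutrinos we mean that the three light neutrinos are three Weyl fields $\nu_i$ with distinct masses.

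Every term in Eq.~(\ref{lag}) is invariant under
\begin{equation}
Z:\qquad \Phi\to-\Phi,\qquad \psi\to i\psi ,
\label{Z}
\end{equation}
with the gauge fields unchanged. This is the $Z_4$ mentioned above, and it commutes with $G$. Hence $-\Phi_0$ is degenerate with
$\Phi_0$ to all orders. If there is no massless physical scalar, the gauge orbit of $\Phi_0$ is a connected
component of the set of minima. There is then a domain wall between the two vacua unless
\begin{equation}
g\Phi_0=-\Phi_0\quad\hbox{for some } g\in G .
\label{equiv}
\end{equation}
When Eq.~(\ref{equiv}) does hold, $U=Zg$ is an unbroken symmetry. Its action on the fermions therefore satisfies
\begin{equation}
U^TMU=M .
\label{UMU}
\end{equation}
Wave-function renormalisation commutes with $U$ and does not affect this relation.

We shall need the indices
\begin{equation}
n_3=\sum T(R_3),\qquad n_2=\sum T(R_2),\qquad n_Q=\frac92\,{\rm Tr}\,Q^2 .
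\end{equation}
The sums run over all Weyl multiplets of $SU(3)_c$ and $SU(2)_L$ respectively, and the Dynkin index $T$ is $1/2$ for a
fundamental. The standard model (SM) has
\begin{equation}
N=45,\qquad n_3=n_2=6,\qquad n_Q=72,
\label{smvalues}
\end{equation}
and we write $\Delta N$, $\Delta n_3$, $\Delta n_2$, $\Delta n_Q$ for the contributions of new fermions. An
instanton of $SU(3)_c$ or $SU(2)_L$ has $2n_3$ or $2n_2$ fermion zero modes, and $Z$ multiplies each of them by $i$. Thus $Z$ shifts the
vacuum angles by
\begin{equation}
\theta_3\to\theta_3+\pi n_3,\qquad \theta_2\to\theta_2+\pi n_2 .
\label{theta}
\end{equation}

\section{Neutrino mass with the standard gauge group}
\label{sec3}

In this section $G=G_{\rm SM}$, and the scalars and fermions lie in arbitrary representations. There are two cases,
according to the weak isospin of the multiplets which have VEVs. Let $z$ be the element $-1$ of $SU(2)_L$. It equals $-1$
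on multiplets of half-integer isospin and $+1$ on the others.

\subsection{Half-integer isospin VEVs}

If all VEVs have half-integer isospin, then $z\Phi_0=-\Phi_0$ and $U=Zz$ is unbroken. On every Weyl field $U^2=-1$. The
eigenvalues of $U$ are therefore $\pm i$, and by Eq.~(\ref{UMU}) a mass term can only join fields with opposite
eigenvalues. All massive fermions are Dirac particles. Moreover the four-component fields $u$, $d$ and $e$ are all multiplied by
$-i$, so the amplitude for $dd\to uuee$ changes sign under $U$ and must vanish.

{\it Majorana masses and neutrinoless double beta decay therefore vanish to all orders, unless a scalar of integer isospin
has a VEV.} This holds for all representations and includes gauge boson and fermion loops. The argument applies
unchanged to any $G$. In particular, the Zee model with $\langle S\rangle=0$ cannot have the three-loop neutrino mass
mentioned in a footnote of Ref.~\cite{FKMV}.

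\subsection{Integer isospin VEVs}
\label{sec3b}

Suppose next that Eq.~(\ref{equiv}) holds for some $g\in G_{\rm SM}$. Then $zg$ leaves $\langle\phi\rangle$ unchanged. The
stabiliser of $\langle\phi\rangle$ is the connected group $SU(3)_c\otimes U(1)_Q$, which by (a) fixes all of $\Phi_0$. Hence
$z\Phi_0=-\Phi_0$, and we are back in the previous case. {\it With the standard gauge group, Majorana neutrinos thus imply
that $\pm\Phi_0$ are gauge inequivalent, and there is either a massless scalar or a domain wall.}

Whether the wall is stable can be read from Eq.~(\ref{theta}). If $n_3$ and $n_2$ are even, then $Z$ is respected by all
instantons and the two vacua are exactly degenerate. If $n_3$ is even and $n_2$ is odd, the same is true provided that
baryon number $B$ is an unbroken classical symmetry. This is because a $B$ rotation shifts $\theta_2$ without changing $\theta_3$ or
$\Phi_0$~\cite{AJ}. If $B$ is violated, the splitting still carries the factor $e^{-2\pi/\alpha_2}$, which is
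about $10^{-80}$ at the weak scale. QCD distinguishes the two vacua only if $n_3$ is odd.

All the models of Ref.~\cite{FKMV} have $n_3=n_2=6$, so their walls are exactly stable. The transformation found to be
anomalous in that paper is $i^L$, where $L$ is lepton number. To see how it is related to $Z$, define
\begin{equation}
X_0=5(B-L)-2Y .
\label{X0}
\end{equation}
This charge is $1$ for $q_L$, $u^c$ and $e^c$, it is $-3$ for $d^c$ and $\ell_L$, and it is $-2$ for $\phi$. Hence
$Z=i^{X_0}$ on the SM fields. The transformations $i^L$ and $Z^{-1}$ differ by a hypercharge rotation and a baryon number rotation, and the latter
cancels the anomaly without moving the vacuum. The corresponding observation for Majoron models was made in
Refs.~\cite{Berbig,HB}.

\subsection{The Higgs boson as the PGB}
\label{sec3c}

Ref.~\cite{FKMV} was concerned with the case where the observed Higgs boson is $h$. Both ways of avoiding stable walls are
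then excluded by its measured couplings. We work at leading order, and disregard exactly flat directions which are not due
to a symmetry. All tree-level masses are proportional to $r=\langle r\rangle+h$, so $h$ has the couplings of a
dilaton~\cite{GGS}. In particular its coupling to $W$ pairs is $\kappa_W=v/\langle r\rangle$ times the SM value, where
$v\approx246$~GeV.

A Goldstone boson $J$ is an angular coordinate on which the potential does not depend. Its kinetic term
$\frac12(r/\langle r\rangle)^2(\partial J)^2$ gives an amplitude of magnitude $m_h^2/\langle r\rangle$ for $h\to JJ$. Hence
\begin{equation}
\frac{\Gamma(h\to JJ)}{\Gamma(h\to WW^*)}=\frac{m_h^3}{32\pi v^2\,\Gamma_{\rm SM}(h\to WW^*)}
\approx\frac{0.32~{\rm GeV}}{0.88~{\rm MeV}}\approx360 ,
\end{equation}
independently of $\langle r\rangle$. If instead $n_3$ is odd, there are new coloured fermions with $\Delta n_3\ge1$. For new
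coloured particles heavier than $h$, each unit of $\Delta n_3$ contributes to the gluon coupling as the top quark does, and
coloured scalars contribute with the same sign. Hence
\begin{equation}
\kappa_g/\kappa_W\gtrsim 1+\Delta n_3\ge2 .
\end{equation}
Experimentally, invisible decays are less frequent than decays to $WW^*$, and $\kappa_g/\kappa_W$ equals one to roughly ten per
cent~\cite{LHC}. {\it With the standard gauge group, Majorana neutrinos and a PGB Higgs boson therefore imply domain
walls which QCD does not destabilise.}

\section{Neutrino mass with an extended gauge group}
\label{sec4}

For a larger gauge group, Eq.~(\ref{equiv}) can be compatible with Majorana neutrinos. An example is the scale-invariant
$B-L$ model~\cite{IOO}, which has three right-handed neutrinos and a singlet with $|B-L|=2$. There $g=i^{X_0}$ reverses all
the scalars. We now ask which fermion spectra allow this. The method of reducing continuous anomaly equations modulo an
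integer goes back to Ib\'a\~nez and Ross~\cite{IR}. Here, however, neither the group $G$ nor the action of $g$ on the
fermions is given in advance.

\subsection{Three parity conditions}
\label{sec4a}

We shall show that {\it for any $G$, Majorana neutrinos and Eq.~(\ref{equiv}) together require}
\begin{equation}
\Delta N\ \hbox{odd},\qquad \Delta n_3\ \hbox{even},\qquad \Delta n_Q\ \hbox{even}.
\label{parities}
\end{equation}
The last condition assumes that the electric charges of the fermions are multiples of $1/3$.

We first arrange that $g$ commutes with the unbroken group. The vacua $\pm\Phi_0$ have the same stabiliser, so $g$ acts
on $SU(3)_c$ by an automorphism and sends $Q$ to $\pm Q$. The symmetry $U=Zg$ preserves masses and chirality, so by (c) it
acts on the light neutrinos as $\nu_i\to\eta_i\nu_i$. If it reversed $Q$, it would exchange $e_L$ with $e^c$ and $W^-$ with
$W^+$. The coupling
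\begin{equation}
W^-_\mu\, e_L^\dagger\bar\sigma^\mu\nu_i
\label{cc}
\end{equation}
would then be accompanied by a right-handed current of the same strength, contrary to (c). So $g$ commutes with $Q$. If the
automorphism of $SU(3)_c$ were outer, there would be a colour antitriplet of charge $+2/3$ degenerate with the top quark, which
is also contrary to (c). The automorphism is thus inner, and we remove it by multiplying $g$ by a colour rotation. This does
not affect Eq.~(\ref{equiv}).

Next we deal with a possible massless neutrino. The fields $W^-$ and $e_L$ are multiplied by phases under $U$, and the coupling
(\ref{cc}) is measured to be nonzero for all three $\nu_i$. The three phases $\eta_i$ are therefore equal. At least two neutrinos are
massive, so Eq.~(\ref{UMU}) gives $\eta_i=\pm1$. If the lightest neutrino is massless we may thus replace its zero
entry in $M$ by a nonzero number without violating Eq.~(\ref{UMU}). By (b), we may assume from now on that $\det M\neq0$.

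In a compact connected Lie group, a torus and an element which commutes with it lie in a common torus
(Ref.~\cite{Knapp}, Theorem 4.50). We apply this to $g$ and the maximal torus of $SU(3)_c\otimes U(1)_Q$. It follows that
\begin{equation}
g=\exp(i\pi X/2),
\end{equation}
where $X$ is a generator of $G$ which commutes with $Q$ and with the diagonal colour generators. Choose a basis of Weyl
fields in which all of these are diagonal. Let $x_a$ be the eigenvalues of $X$, which are real but need not be integers. For a diagonal unbroken
generator $K$, let $K_a$ be its eigenvalues. Since $U$ multiplies $\psi_a$ by $e^{i\pi(1+x_a)/2}$, an entry $M_{ab}$ can be
nonzero only if
\begin{equation}
x_a+x_b\in 2+4\mathbb{Z},\qquad K_a+K_b=0\quad\hbox{for all }K .
\label{pair}
\end{equation}
As $\det M\ne0$, there is a permutation $a\mapsto\bar a$ for which all $M_{a\bar a}$ are nonzero. The numbers
\begin{equation}
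j_a=\tfrac12(x_a+x_{\bar a})
\end{equation}
are then odd integers. The first anomaly condition reads $0={\rm Tr}X=\sum_aj_a$. A sum of $N$ odd integers can vanish only
if $N$ is even, so $\Delta N$ is odd.

For the other two conditions, divide the nonzero weights of $SU(3)_c\otimes U(1)_Q$ into positive and negative ones by a generic
linear function. Let ${\cal P}$ be the set of fields of positive weight. By Eq.~(\ref{pair}) the permutation maps ${\cal P}$ onto the set of
fields of negative weight. For diagonal unbroken generators $K$ and $K'$ we therefore have
\begin{equation}
0=\tfrac12{\rm Tr}(XKK')=\sum_{a\in{\cal P}}j_aK_aK'_a,\qquad
\tfrac12{\rm Tr}(KK')=\sum_{a\in{\cal P}}K_aK'_a .
\end{equation}
If $K$ and $K'$ have integer eigenvalues, the two sums differ by an even integer. Hence
\begin{equation}
\tfrac12{\rm Tr}(KK')\ \hbox{is even}.
\label{even}
\end{equation}
For $K=K'=3Q$ this number is $n_Q$. For the colour generators $K={\rm diag}(1,-1,0)$ and $K'={\rm diag}(0,1,-1)$, the
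trace of $KK'$ in a representation $R_3$ is $-2T(R_3)$, so the number is $-n_3$. Subtracting the SM values
(\ref{smvalues}) completes the derivation of Eq.~(\ref{parities}).

\subsection{A single new fermion}

The conditions (\ref{parities}) would allow $\Delta N=1$. We now exclude this case, so that {\it at least three new Weyl
fermions are needed}. The $B-L$ model shows that this bound is attained.

A single new fermion is a singlet of $G_{\rm SM}$, since ${\rm Tr}\,Y=0$. We choose $g$ as above, and multiply it by a $U(1)_Q$
rotation so that $U$ leaves $W^\pm$ invariant. The charged-current couplings and the mass terms then fix the form of $U$.
The nine SM lepton fields are all multiplied by the same sign, and the fourth neutral field, being massive, is also multiplied
by a sign. Since all quark mixing elements are nonzero, the left-handed quarks have a common phase $e^{i\beta}$, and $u^c$,
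$d^c$ have the phase $e^{-i\beta}$.

From here on we only need the action of $G$ on the fermions, so we replace $G$ by its image in $U(46)$. The element
$g^2=-U^2$ depends only on the colour representation, and so commutes with $G_{\rm SM}$. By the torus theorem
$g^2=e^{iX'}$, where the generator $X'$ commutes with $T_3$, $Q$ and the diagonal colour generators. Consider
\begin{equation}
K=2T_3,\qquad K'=Q+{\rm diag}\left(\tfrac13,\tfrac13,-\tfrac23\right)_{\rm colour}.
\label{Kprime}
\end{equation}
In each generation the product $KK'$ equals one on the first two colours of $u_L$, on the third colour of $d_L$, and on $e_L$. It vanishes on
all other fields. The condition ${\rm Tr}(X'KK')=0$ therefore implies that $g^2$ has unit determinant on these twelve
fields, that is,
\begin{equation}
(-1)^{12}e^{18i\beta}=1 .
\end{equation}
Thus $e^{9i\beta}=\pm1$. All eigenvalues of $g^9=-iU^9$ are then of the form $i\epsilon_a$ with $\epsilon_a=\pm1$. The sign
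is the same for all 36 quark fields, and the same for all nine SM lepton fields. Hence
\begin{equation}
\Big|\sum_a\epsilon_a\Big|=|36\pm9\pm1|\in\{26,28,44,46\}.
\label{sumeps}
\end{equation}

On the other hand $g^9=\exp(i\pi X''/2)$ for some generator $X''$, whose eigenvalues must be $x_a=\epsilon_a+4m_a$ with integer $m_a$.
For such numbers
\begin{equation}
x^3-7x+6\epsilon=16\,m(3\epsilon m-1)+64\,m^3 ,
\end{equation}
which is divisible by 32. Summing over the fermions and using Eq.~(\ref{anom}) shows that $\sum_a\epsilon_a$ is divisible by
16. This is the $Z_{16}$ condition of Refs.~\cite{GEM,Hsieh}, and it contradicts Eq.~(\ref{sumeps}).

Table~\ref{tab} applies these results to some familiar spectra. The seesaw with $k$ fermion triplets~\cite{FLHJ}
fails for every $k$, because $\Delta N$ has the wrong parity for even $k$ and $\Delta n_Q$ has the wrong parity for odd $k$.

\begin{table}[t]
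\begin{ruledtabular}
\begin{tabular}{lccccc}
New fermions & $\Delta N$ & $\Delta n_3$ & $\Delta n_Q$ & Eq.~(\ref{equiv}) possible & QCD splitting\\
\hline
None (triplet Higgs, Zee, Babu) & 0 & 0 & 0 & no & no\\
$k\times(1,1,0)$ & $k$ & 0 & 0 & only for odd $k\ge3$ & no\\
$k\times(1,3,0)$ & $3k$ & 0 & $9k$ & no & no\\
Vector-like $(1,1,-2)$ & 2 & 0 & 9 & no & no\\
Vector-like $(3,2,1/3)$ & 12 & 2 & 15 & no & no\\
Vector-like $(3,1,-2/3)$ & 6 & 1 & 3 & no & yes\\
$(8,1,0)$ & 8 & 3 & 0 & no & yes\\
\end{tabular}
\end{ruledtabular}
\caption{Scale-invariant models with Majorana neutrinos. The first column lists all fermions beyond the SM. The entries hold for
any scalar sector and any connected gauge group.}
\label{tab}
\end{table}

\subsection{Sufficiency of the conditions}
\label{sec4c}

Consider a set of new fermions which admit $G_{\rm SM}$-invariant masses. Suppose that they have ordinary charges, meaning
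that $K'$ in Eq.~(\ref{Kprime}) has integer eigenvalues on them, as it does in the SM. Suppose also that at least one
multiplet $F$ has $Y_F\neq0$. {\it If $\Delta n_3$ and $\Delta n_Q$ are even, then after adding SM-singlet fermions there is a
scale-invariant $G_{\rm SM}\otimes U(1)_X$ model with these fermions, with Majorana neutrinos and no massless scalar, whose vacua
form a single gauge orbit. The quark, charged lepton and neutrino mass matrices can be chosen freely.}

We first find the charges. Start with $X=X_0+bB$ on the SM fermions and $X=1$ on the given new fermions. Add $4p$ to the
charge of one $d^c$ and $4p'$ to that of one $e^c$. Since $X_0$ has no mixed anomalies with $G_{\rm SM}$, the
$SU(3)_c^2X$, $SU(2)_L^2X$ and $Q^2X$ anomalies cancel if
\begin{equation}
\Delta n_3+2p=0,\qquad \Delta n_2+\tfrac32b=0,\qquad \Delta n_Q+6p+18p'=0 .
\label{lin}
\end{equation}
The $Y^2X$ anomaly is a linear combination of the last two. The solution has rational $b$ and integer $p$, and
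$p'=(3\Delta n_3-\Delta n_Q)/18$. To see that $p'$ is an integer, note that the nonzero eigenvalues of $K'$ on the new
fermions are integers which come in opposite pairs. Therefore
\begin{equation}
\tfrac12{\rm Tr}_{\rm new}K'^2=\tfrac19\left(\Delta n_Q+6\Delta n_3\right)
\end{equation}
is an integer. So $3\Delta n_3-\Delta n_Q$ is divisible by 9, and it is even by hypothesis.

Three anomalies remain, and we cancel them in turn.
\begin{enumerate}
\item Change the charges of $F$ and its conjugate partner to $1+t$ and $1-t$. This leaves Eq.~(\ref{lin}) intact and adds
$4tY_F\dim F$ to ${\rm Tr}(X^2Y)$, which therefore vanishes for a rational $t$.
\item The trace of $X$ is an integer, since $b$ and $t$ drop out of it. Cancel it with singlets of charge $\pm1$.
\item Let $c$ be the rational value which ${\rm Tr}X^3$ now has. Add four singlets with charges $1\pm s$ and $-1\pm s'$. They add
nothing to ${\rm Tr}X$ and add $6(s^2-s'^2)$ to ${\rm Tr}X^3$. Take $s-s'=1$ and $s+s'=-c/6$.
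\end{enumerate}
Finally add three singlets $\nu^c$ of charge $+1$ and three singlets of charge $-1$, which together have no anomalies.

Every new fermion now has a mass bilinear of charge $\pm2$. All the bilinears $q_Lu^c$, $q_Ld^c$, $\ell_Le^c$ and
$\ell_L\nu^c$ have charges in $2+4\mathbb{Z}$. We introduce a complex singlet $S$ with $X=2$, and Higgs doublets $\phi_m$ with
$X=2+4m$ for $|m|\le m_0$, where $m_0=1+\max(|p|,|p'|)$. At the scale $\Lambda$ we take
\begin{equation}
V_0=\lambda\sum_{m=-m_0}^{m_0}\left(\phi_m^\dagger\phi_m-\rho|S|^2\right)^2
+\lambda'\sum_{m=-m_0}^{m_0-1}\left|S^*\phi_{m+1}-S\phi_m\right|^2 ,
\end{equation}
with $\lambda,\lambda',\rho>0$. If $V_0=0$ and $S=0$, all the fields vanish. If $V_0=0$ and $S\neq0$, we can make $S$ real and
positive by a gauge transformation, and then all the $\phi_m$ are equal, with $\phi_m^\dagger\phi_m=\rho S^2$. There is thus
one flat ray up to gauge transformations. Linearising the same conditions shows that the Hessian vanishes only along the ray
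and the gauge directions. If $\rho$ and the Yukawa couplings of $S$ are small, the new gauge boson outweighs all the fermions in
Eq.~(\ref{gw}), and $\bar M^4>0$.

The VEV of $S$ makes all new fermions massive. Each entry of each Dirac mass matrix is supplied by one of the $\phi_m$,
with its own Yukawa coupling, and the seesaw with $\nu^c$ gives an arbitrary light Majorana mass matrix. The gauge
transformation $\exp(i\pi X/2)$ reverses every scalar, so Eq.~(\ref{equiv}) holds. This completes the construction. These models are
meant only to show that there is no further obstruction. They are not economical, and they may contain stable exotic particles.

\section{Scale-invariant models with unstable walls}
\label{sec5}

We return to the standard gauge group. By Section~\ref{sec3b}, a model with no massless scalar needs an odd $n_3$ if QCD is to remove its
walls. We now show that this can be arranged whatever the mechanism of neutrino mass generation.

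\subsection{General construction}

Take any weakly coupled renormalisable neutrino mass model with gauge group $G_{\rm SM}$, which we call the parent model. Let its scalars
be $\varphi$ and its potential be $P=\sum_{d=0}^4P_d$, where $P_d$ is homogeneous of degree $d$. We require that
$P_4(\varphi)>0$ for $\varphi\ne0$, that the global minimum $\varphi_0$ is unique up to gauge transformations, and that all
physical scalars are massive at tree level. We choose the constant $P_0$ so that $P(\varphi_0)=0$.

Following the usual practice~\cite{FKMV,SZ}, we replace the mass parameters by powers of a real singlet $S$. For a chosen
scale $w$, each bare fermion mass $m$ becomes a Yukawa coupling $mS/w$. With a second real singlet $\xi$, the potential at
$\Lambda$ is
\begin{equation}
V_0=\sum_{d=0}^4\left(\frac Sw\right)^{4-d}P_d(\varphi)+\frac{m_\xi^2}{2w^2}S^2\xi^2+\lambda_\xi\xi^4,\qquad\lambda_\xi>0 .
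\label{hom}
\end{equation}
All the couplings are dimensionless, and those of $S$ are small for large $w$. If the parent model has even $n_3$, we also
add a vector-like quark $D\sim(3,1,-2/3)$ with
\begin{equation}
{\cal L}=-\frac{m_D}{w}\,S\,DD^c-y_D\,\phi^\dagger q_LD^c+H.c.
\end{equation}
The small coupling $y_D$ allows $D$ to decay. In either case $n_3$ is now odd.

For $S\ne0$ the sum in Eq.~(\ref{hom}) equals $(S/w)^4P(w\varphi/S)$, and for $S=0$ it equals $P_4(\varphi)$. Hence $V_0\geq0$,
and up to gauge transformations it vanishes only on the line
\begin{equation}
\varphi=\frac Sw\,\varphi_0,\qquad\xi=0 .
\end{equation}
In terms of the shifted fields $\varphi'=\varphi-\varphi_0$ and $S'=S-w$, the quadratic part of $V_0$ is
\begin{equation}
\tfrac12\,\delta^TP''(\varphi_0)\,\delta+\tfrac12m_\xi^2\xi^2,\qquad\delta=\varphi'-\varphi_0\,S'/w .
\end{equation}
It vanishes only along the line and the gauge directions. The field $\xi$ adds $m_\xi^4$ to $\bar M^4$, so we can make
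$\bar M^4$ positive. If it is positive already, $\xi$ may be omitted. The conditions stated below Eq.~(\ref{gw}) are thus met, and
we choose $\Lambda$ so that the two vacua lie at $\langle S\rangle=\pm w$. There is no massless scalar.

At $S=w$ the Lagrangian contains that of the parent model, so every parent diagram for neutrino mass is reproduced, at any loop
order. The tadpole of $S'$ vanishes in the vacuum, and each $S'$ line in a diagram brings a factor $1/w^2$. The parent
neutrino mass matrix is therefore recovered at large $w$ and small $y_D$, apart from higher-order gauge corrections containing
$D$ loops. In the same limit the PGB is mostly $S'$, and the 125~GeV boson is the Higgs boson of the parent model. This is how the
constraints of Section~\ref{sec3c} are avoided.

Since $n_3$ is odd, Eq.~(\ref{theta}) shows that the physical QCD angle $\bar\theta$ differs by $\pi$ between the two vacua. As
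in the SM, we must choose $\bar\theta\simeq0$ in our own vacuum. This is the minimum of the QCD vacuum
energy~\cite{VW}. At leading order in two-flavour chiral perturbation theory~\cite{DV,BCK}, the other vacuum lies higher by
\begin{equation}
\Delta V=\frac{2m_u}{m_u+m_d}\,m_\pi^2f_\pi^2\approx(100~{\rm MeV})^4 .
\label{bias}
\end{equation}
{\it Every parent model thus has a scale-invariant version with a unique ground state, no massless scalar and no new gauge
boson. At most two real singlets and one vector-like quark have to be added.}

The wall tension $\sigma$ is at most the value of $\int dr\sqrt{2[\delta V(r)-\delta V(\langle r\rangle)]}$ along the straight
path from $-\Phi_0$ to $\Phi_0$. This path has length $2\langle r\rangle$, and by Eq.~(\ref{gw}) the barrier along it has
height $\bar M^4/64\pi^2$. Hence, at one loop,
\begin{equation}
\sigma\le\frac{\bar M^2\langle r\rangle}{4\pi}.
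\label{tension}
\end{equation}
For the splitting (\ref{bias}), the scaling estimate of Ref.~\cite{BCK} is that a wall network collapses before it dominates the
universe, and before nucleosynthesis, if $\sigma\lesssim2.6\times10^{16}~{\rm GeV}^3$. For $\bar M=3$~TeV this is satisfied
up to $\langle r\rangle\approx3\times10^{10}$~GeV.

\subsection{Babu model}

As an example, take the model of Ref.~\cite{Babu}, with charged singlets $\chi^+$ and $k^{++}$, and let
\begin{eqnarray}
P&=&\lambda\left(\phi^\dagger\phi-\tfrac12v^2\right)^2+m_\chi^2|\chi|^2+m_k^2|k|^2+\lambda_\chi|\chi|^4+\lambda_k|k|^4
\nonumber\\
&&+\left(\mu\,\chi^-\chi^-k^{++}+H.c.\right).
\end{eqnarray}
Our requirements are met if the quartic couplings and squared masses are positive and $|\mu|^2\le\lambda_\chi m_k^2$, because
then $m_k^2|k|^2-2|\mu||\chi|^2|k|+\lambda_\chi|\chi|^4\ge0$. We add $S$ and $D$, and omit $\xi$. The mass relation of
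Ref.~\cite{FKMV} is replaced by
\begin{equation}
m_h^2=\frac{m_H^4+2m_k^4+2m_\chi^4+6m_W^4+3m_Z^4-12m_t^4-12m_D^4}{8\pi^2(v^2+w^2)},
\end{equation}
where $H$ is now the 125~GeV boson. The SM masses make a negative net contribution, so $m_h^2>0$ requires
\begin{equation}
m_k^4+m_\chi^4>6m_D^4 .
\end{equation}
At least one of the charged scalars must therefore be heavier than $3^{1/4}m_D\approx1.3\,m_D$. For instance, $m_k=m_\chi=3$~TeV,
$m_D=1.6$~TeV and $w=100$~TeV give $m_h\approx18$~GeV, with a doublet component $v/w\approx2.5\times10^{-3}$. Equation
(\ref{tension}) then gives $\sigma\lesssim1.3\times10^{11}~{\rm GeV}^3$, far below the limit quoted above.

\section{Conclusion}
\label{sec6}

We have shown that the domain walls met in particular scale-invariant models of Majorana neutrino mass reflect a general
obstruction. If there is no massless scalar, the vacua $\pm\Phi_0$ are separated by a wall unless they are gauge equivalent.
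This never happens for the standard gauge group. For any other connected group it requires an odd number of new Weyl
fermions, at least three, with even $\Delta n_3$ and $\Delta n_Q$.

For vector-like fermions with ordinary charges and some nonzero hypercharge, and with any number of sterile neutrinos allowed, the
outcome is fixed by two parities. If $\Delta n_3$ is odd, QCD splits the two vacua. If $\Delta n_3$ and $\Delta n_Q$ are both
even, a gauged $U(1)$ can identify them. If $\Delta n_3$ is even and $\Delta n_Q$ is odd, neither is possible. The first
option is open to every neutrino mass model which meets the conditions of Section~\ref{sec5}, at the cost of at most one vector-like quark, but the
observed Higgs boson cannot then be the PGB.

We have not shown that the parity conditions are sufficient when all the new multiplets have zero hypercharge, and we have not studied
the running of the couplings to high scales. Walls which our results require might still be diluted by late inflation. They might also be
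destabilised by instantons of additional non-Abelian gauge bosons with a large enough coupling, or by physics outside
Eq.~(\ref{lag}), such as gravity.

\begin{thebibliography}{99}

\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).

\bibitem{GW} E.~Gildener and S.~Weinberg, Phys.\ Rev.\ D {\bf 13}, 3333 (1976).

\bibitem{Zee} A.~Zee, Phys.\ Lett.\ B {\bf 93}, 389 (1980).

\bibitem{Babu} K.~S.~Babu, Phys.\ Lett.\ B {\bf 203}, 132 (1988); see also A.~Zee, Nucl.\ Phys.\ B {\bf 264}, 99 (1986).

\bibitem{FKMV} R.~Foot, A.~Kobakhidze, K.~L.~McDonald and R.~R.~Volkas, arXiv:0706.1829.

\bibitem{MN} K.~A.~Meissner and H.~Nicolai, Phys.\ Lett.\ B {\bf 648}, 312 (2007).

\bibitem{IOO} S.~Iso, N.~Okada and Y.~Orikasa, Phys.\ Lett.\ B {\bf 676}, 81 (2009).

\bibitem{LSS} M.~Lindner, S.~Schmidt and J.~Smirnov, arXiv:1405.6204, Sec.~II\,B.

\bibitem{AMN} A.~Ahriche, K.~L.~McDonald and S.~Nasri, JHEP {\bf 06}, 182 (2016).

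\bibitem{Suematsu} D.~Suematsu, arXiv:2602.14115.

\bibitem{ZKO} Ya.~B.~Zeldovich, I.~Yu.~Kobzarev and L.~B.~Okun, Zh.\ Eksp.\ Teor.\ Fiz.\ {\bf 67}, 3 (1974).

\bibitem{Murphy} C.~W.~Murphy, {\it Operator dimension parity fractionalization}, arXiv:2402.02195.

\bibitem{GEM} I.~Garc\'{\i}a-Etxebarria and M.~Montero, JHEP {\bf 08}, 003 (2019), arXiv:1808.00009.

\bibitem{Hsieh} C.-T.~Hsieh, arXiv:1808.02881.

\bibitem{HPY} A.~Hell, L.~da~S.~Pereira and T.~T.~Yanagida, arXiv:2608.29801.

\bibitem{LS} G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B {\bf 115}, 21 (1982).

\bibitem{PTWW} J.~Preskill, S.~P.~Trivedi, F.~Wilczek and M.~B.~Wise, Nucl.\ Phys.\ B {\bf 363}, 207 (1991).

\bibitem{AJ} A.~A.~Anselm and A.~A.~Johansen, Nucl.\ Phys.\ B {\bf 412}, 553 (1994).

\bibitem{Berbig} M.~Berbig, {\it About electroweak domain walls in Majoron models}, arXiv:2506.02910.

\bibitem{HB} A.~Herrero-Brocal, arXiv:2602.22311.

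\bibitem{GGS} W.~D.~Goldberger, B.~Grinstein and W.~Skiba, Phys.\ Rev.\ Lett.\ {\bf 100}, 111802 (2008).

\bibitem{LHC} ATLAS Collaboration, Nature {\bf 607}, 52 (2022); CMS Collaboration, Nature {\bf 607}, 60 (2022).

\bibitem{IR} L.~E.~Ib\'a\~nez and G.~G.~Ross, Phys.\ Lett.\ B {\bf 260}, 291 (1991).

\bibitem{Knapp} A.~W.~Knapp, {\it Lie Groups Beyond an Introduction}, 2nd ed.\ (Birkh\"auser, Boston, 2002).

\bibitem{FLHJ} R.~Foot, H.~Lew, X.-G.~He and G.~C.~Joshi, Z.\ Phys.\ C {\bf 44}, 441 (1989).

\bibitem{SZ} M.~Shaposhnikov and D.~Zenh\"ausern, Phys.\ Lett.\ B {\bf 671}, 162 (2009).

\bibitem{VW} C.~Vafa and E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 53}, 535 (1984).

\bibitem{DV} P.~Di~Vecchia and G.~Veneziano, Nucl.\ Phys.\ B {\bf 171}, 253 (1980).

\bibitem{BCK} Y.~Bai, T.-K.~Chen and M.~Korwar, JHEP {\bf 12}, 194 (2023), arXiv:2306.17160, Eqs.~(4), (6) and (16).

\end{thebibliography}

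\end{document}
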